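\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Sc{\mathcal{S}}
\newcommand\A{\mathcal{A}}
\newcommand\V{\mathcal{V}}
\newcommand\sN{\mathsf{N}}
\newcommand\sS{\mathsf{S}}
\newcommand\sE{\mathsf{E}}
\newcommand\sW{\mathsf{W}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The classification of lattice walks in orthants is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether the generating function of the walks with a given finite set of steps, confined to the orthant $\Z_+^4$ and joining two given points, is holonomic. Equality and asymptotic equivalence of the numbers of such walks are undecidable too. The nature of the generating function is also undecidable for small steps in arbitrary dimension, and for the simple walk in the quarter plane with finitely many forbidden factors.
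\end{abstract}

\noindent\emph{AMS $2020$ Subject Classification: primary 05A15; secondary 03D35, 05A16, 60G50}

\section{Introduction}

Walks confined to an orthant are a standard testing ground for methods of enumeration. Fix a finite set of steps $\Sc\subset\Z^d$ and a starting point in $\Z_+^d$, which is the origin unless we say otherwise. Let $q(a,n)$ be the number of walks of length $n$ that stay in $\Z_+^d$ and end at $a$, and put
\[
Q_a(z)=\sum_{n\geq0}q(a,n)z^n,\qquad Q(x_1,\dots,x_d,z)=\sum_{a\in\Z_+^d}Q_a(z)\,x_1^{a_1}\cdots x_d^{a_d}.
\]
Fayolle and Raschel \cite{FR} organize the subject around three problems.
\begin{enumerate}
\item\label{q1} Determine the numbers $q(a,n)$.
\item\label{q2} Find their exact asymptotics.
\item\label{q3} Decide whether the generating functions are rational, algebraic or holonomic. Nowadays one also asks whether they are differentially algebraic.\footnote{A series in $z$ is \emph{holonomic} (or D-finite) if it satisfies a non-trivial linear differential equation with polynomial coefficients. In several variables, one such equation is required for each variable. A series in $z$ is \emph{differentially algebraic} if it satisfies a non-trivial polynomial differential equation, and \emph{differentially transcendental} otherwise.}
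\end{enumerate}

In a half-space, the generating functions are algebraic \cite{BF}. They remain so when a factor is forbidden \cite{ABBG} or when the steps vary periodically \cite{BuK}.

In the quarter plane with small steps, that is, for $\Sc\subset\{-1,0,1\}^2\setminus\{0\}$, problem \ref{q3} has a celebrated answer. The series $Q(x_1,x_2,z)$ is holonomic if and only if a certain group attached to $\Sc$ is finite \cite{BMM,BK,MR,MeM,KR}. There are also criteria for excursions \cite{BRS}, for differential algebraicity \cite{BBR,DHRS} and for weighted steps \cite{DER}. Problem \ref{q2} is approached through boundary value problems in \cite{FR}, and through Brownian approximation in \cite{DW}.

These successes started a programme whose goal is to read the nature of the generating function from an arbitrary step set. It has been pursued for large steps \cite{BBM}, in dimensions three and four \cite{BBKM,BHK}, for inhomogeneous walks \cite{BuK}, and through the study of the group in any dimension \cite{EHR}.

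We show that this programme cannot be completed in general.
\begin{quote}
\emph{There is a finite set $\Sc\subset\Z^4$ for which no algorithm can decide, given $a\in\Z_+^4$, whether $Q_a(z)$ is holonomic.}
\end{quote}
The problem is in fact $\Sigma_2^0$-complete, which means that it is exactly as hard as deciding whether a program prints finitely many numbers. Hence no mechanically checkable method, such as guessing and proving, can certify all the holonomic cases, and none can certify all the non-holonomic ones. When the step set and the starting point are the input, holonomy is undecidable for excursions, for the total number of walks and for the complete generating function. As for problems \ref{q1} and \ref{q2}, one cannot decide whether $q(a,n)$ and $q(a',n)$ are equal for all $n$, nor whether they are asymptotically equivalent. The precise statements are Theorems \ref{thm:nature}, \ref{thm:asymp} and \ref{thm:total}.

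It is classical that a walk whose rules \emph{change on the boundary} can simulate a computer \cite{Min}. Gamarnik \cite{Gam} used this to show that the stability of reflected random walks is undecidable. Our walks have no such rules. A step allowed on the boundary is allowed everywhere, so a walk cannot test whether a coordinate vanishes, and indeed it is decidable whether $Q_a=0$ \cite{Mayr}. The computation must therefore take place in the \emph{numbers} of walks, and all the walks which compute nothing must add up to a holonomic series.

The closest earlier results known to us are the following. Equivalence problems for labelled Petri nets are undecidable, see Jan\v car \cite{Jan}; our statement on equality is in that spirit. Garrabrant and Pak \cite{GP} simulate automata modulo $2$ by pattern-avoiding permutations, and obtain non-holonomic examples and an undecidable parity problem. Pak and Soukup \cite{PS} prove that congruences for cogrowth sequences are undecidable. We know of no earlier undecidability result on the nature of the generating functions of lattice walks. We borrow the idea of cancelling incorrect computations from \cite{GP}, and that of absorbing signs in a large positive matrix from Turakainen \cite{Tur}. Hopcroft and Pansiot \cite{HP} encode the states of an automaton in three extra coordinates, which would lead here to dimension five. We reach dimension four by removing the states algebraically.

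Section \ref{sec:basic} introduces the walks that compute, together with their functional equation. Section \ref{sec:simple} illustrates the cancellation mechanism on the simple walk in the quarter plane with forbidden factors, and on small steps in high dimension. In these two settings even rationality is undecidable. Section \ref{sec:general} treats $\Z_+^4$.

\section{The functional equation of a controlled walk}\label{sec:basic}

Define operators on $\Z[x,y]$ by
\[
U_xg=xg,\qquad D_xg=\frac{g(x,y)-g(0,y)}{x},
\]
and define $U_y,D_y$ in the same way. They describe the four unit steps of a walk confined to the quarter plane, and they act coefficientwise on power series in a further variable. Let $\A$ be the ring they generate. Operators in $x$ commute with operators in $y$, and $D_xU_x=D_yU_y=1$. So $\A$ is spanned over $\Z$ by the products $U_x^hD_x^gU_y^{h'}D_y^{g'}$. It contains
\begin{itemize}
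\item multiplication by a Laurent polynomial over $\Z$, followed by deletion of all terms with a negative exponent;
\item the projection $U_x^iD_x^i-U_x^{i+1}D_x^{i+1}$ onto the terms of degree $i$ in $x$, and its analogue in $y$.
\end{itemize}
We write $\Pi\in\A$ for the projection $g\mapsto g(0,0)$.

\begin{defn}
A \emph{controlled walk} consists of a finite set of states, two of which are called $\iota$ and $\varphi$, and of a finite list of transitions for each of the four faces of $\Z_+^2$ (the origin, the two open half-axes and the interior). A transition leads from one state to another, or to the same one. It moves the current point by a vector of $\{-1,0,1\}^2$ without leaving $\Z_+^2$, and carries a weight in $\Z$. No transition enters $\iota$ or leaves $\varphi$.
\end{defn}

Trajectories start at the origin in state $\iota$, and their weight is the product of the weights of their transitions. Let $F_s(x,y,\tau)$ count those ending in state $s$, by endpoint and length. Thus $F_\iota=1$. Splitting according to the last transition, we see that the column vector $F=(F_s)$ satisfies
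\begin{equation}\label{eq:basic}
(I-\tau M_0)F(x,y)=e_\iota+\tau\bigl(M_1F(x,0)+M_2F(0,y)+M_3F(0,0)\bigr),
\end{equation}
where the $M_i$ are matrices over $\Z[x^{\pm1},y^{\pm1}]$ and $e_\iota$ is a basis vector. Equivalently, $F=e_\iota+\tau\mathbf MF$ for a matrix $\mathbf M$ over $\A$. When $F_\varphi$ does not depend on $x$ and $y$, we call it the \emph{output} and denote it by $G(\tau)$.

Let $\Omega_0,\Omega_1,\dots$ be the standard list of the recursively enumerable sets. The property ``$\Omega_e$ is empty'' is undecidable, and the property ``$\Omega_e$ is finite'' is $\Sigma^0_2$-complete \cite[Chapter IV]{Soa}. Call a series \emph{lacunary} if it has the form $\sum_{k\geq1}\tau^{T_k}$ with $T_{k+1}/T_k\to\infty$. Say that a series \emph{encodes} $\Omega_e$ if it is a sum of $|\Omega_e|$ powers of $\tau$, and is lacunary when $\Omega_e$ is infinite.

\begin{lem}\label{lem:machine}
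\begin{enumerate}
\item[(a)] From $e$ one can compute a controlled walk whose output encodes $\Omega_e$.
\item[(b)] From $e$ one can compute a controlled walk which has finitely many trajectories if $\Omega_e\neq\emptyset$, and has a lacunary output if $\Omega_e=\emptyset$.
\item[(c)] There is a controlled walk with $F_\varphi=\sum_{e\geq0}x^{2^e}G_e(\tau)$, where $G_e$ encodes $\Omega_e$.
\end{enumerate}
\end{lem}

The second lemma is a classical gap theorem (see \cite{LR} for its history and for stronger results). We recall the short proof.

\begin{lem}\label{lem:gap}
Let $f=\sum_{k\geq1}c_kz^{n_k}$, with $c_k\neq0$, $n_k$ increasing and $n_{k+1}/n_k\to\infty$. Then $f$ is differentially transcendental.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:machine}]
Any algorithm can be carried out by a program acting on finitely many registers with values in $\Z_+$. Its instructions are ``increment $r$'' and ``decrement $r$ if it is positive, and branch according to whether it was'' \cite[Chapters 11 and 14]{Min}. Following Minsky, attach a prime $p_r$ to each register, and represent the values $n_r$ by the point $(n,0)$, where $n=\prod p_r^{n_r}$ is the \emph{code}. An instruction is executed by a deterministic trip to the vertical axis and back. The trip either multiplies $n$ by $p_r$, or divides it by $p_r$ if possible and restores it otherwise. The state stores the current instruction and a remainder. Such a trip has between $n$ and $Cn$ transitions, where $C$ depends only on the program. The first transition goes from the origin to $(1,0)$, and all weights are $1$.

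Take a deterministic program $\mathcal P$ with a marked instruction. By inserting idle loops, we may assume that it executes at least $k$ instructions between its $k$th and $(k+1)$th visits to the mark. Add a register whose prime exceeds twice each of the others, and increment it after every instruction of $\mathcal P$. The code now at least doubles from one instruction of $\mathcal P$ to the next. At each visit to the mark, give the walk two options. It may continue, or it may empty all registers in turn, move from $(1,0)$ to the origin and enter $\varphi$.

There is one trajectory reaching $\varphi$ for each visit to the mark. Let $m_k$ be the code at the $k$th visit, and $T_k$ the length of the corresponding trajectory. The codes grow geometrically before this visit. They decrease geometrically after it, apart from one unsuccessful decrement per register. Hence $m_k\leq T_k\leq C'm_k$. Since $m_{k+1}\geq2^km_k$, the output is lacunary if there are infinitely many visits.

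For (a), let $\mathcal P$ enumerate $\Omega_e$ and visit the mark once for each new element. For (b), let it visit the mark after each step of the enumeration, and stop as soon as an element appears. For (c), begin with a loop which loads an arbitrary value $e$ into the register with prime $2$. Then run a universal version of the program in (a), which has the value $e$ in this register at every visit to the mark. On exit, empty only the other registers, and enter $\varphi$ at $(2^e,0)$. The same estimates hold, with $C'$ depending on $e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Suppose that $\Psi[f]:=\Psi(z,f,\dots,f^{(r)})=0$, where $\Psi(z,y_0,\dots,y_r)\neq0$ has minimal total degree in the $y_i$. By minimality, the operator $\mathcal D=\sum_i(\partial\Psi/\partial y_i)[f]\,(d/dz)^i$ is not zero. So there are an integer $v$ and a polynomial $\chi\neq0$ with $\mathcal Dz^n=\chi(n)z^{n+v}+O(z^{n+v+1})$ for all $n$. Let $f_k$ be the sum of the first $k$ terms of $f$. Taylor's formula gives
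\[
\Psi[f_k]=-\mathcal D(f-f_k)+O(z^{2n_{k+1}-2r}).
\]
For large $k$, this has valuation exactly $n_{k+1}+v$. But $\Psi[f_k]$ is a polynomial of degree $O(n_k)$, a contradiction.
\end{proof}

We shall use freely that differentially algebraic Laurent series form a field. Note also that, for a computable series in $\Z[[z]]$, each of the four properties in problem \ref{q3} is of class $\Sigma_2^0$. Indeed, by linear algebra it amounts to the existence of an equation with \emph{rational} coefficients that holds to all orders. So only hardness has to be proved below.

\section{The example of the simple walk with forbidden factors}\label{sec:simple}

For a finite set $\mathcal F$ of words in the unit steps $\sN,\sS,\sE,\sW$, let $Q^{\mathcal F}(z)$ count the excursions from the origin in the quarter plane which have no factor (block of consecutive steps) in $\mathcal F$. The case $\mathcal F=\emptyset$ is the main example of \cite{FR}, and $\mathcal F=\{\sN\sW,\sE\sS\}$ arises in sorting with two stacks \cite{AB}.

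\begin{prop}\label{prop:factors}
Given $\mathcal F$, it is $\Sigma_2^0$-complete to decide whether $Q^{\mathcal F}$ is rational. The same holds with ``algebraic'', ``holonomic'' or ``differentially algebraic'' in place of ``rational''.
\end{prop}

\begin{prop}\label{prop:small}
The same four problems are $\Sigma_2^0$-complete for $Q_{(1,0,\dots,0)}(z)$, given $d$ and a set of small steps $\Sc\subset\{-1,0,1\}^d\setminus\{0\}$.
\end{prop}

\begin{prop}\label{prop:constant}
In both settings, one can compute from $e$ a model and positive integers $c,k,\rho$ such that the number of walks of length $c+kn$ is equivalent to $\kappa\rho^n$. The constant $\kappa>0$ is rational if $\Omega_e$ is finite, and is a Liouville number otherwise.
\end{prop}

All three results come from one lemma. Put $\V=\{(0,0),(\pm1,0),(0,\pm1)\}$. A \emph{labelled graph} is a directed graph on $\{1,\dots,\nu\}$, without loops or multiple edges, in which each vertex $k$ has a label $v_k\in\V$. We require that no edge enters $1$ or leaves $\nu$, and that $v_1=v_\nu=0$. A path from $1$ to $\nu$ is \emph{good} if its labels are the steps of an excursion in the quarter plane. Let $Z(z)$ count good paths by their number of vertices.

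\begin{lem}\label{lem:graph}
From a controlled walk with output $G$, one can compute a labelled graph and positive integers $c,\ell,L,m$ such that $Z(z)=z^cY(z^4)$, where
\begin{equation}\label{eq:Y}
Y(\tau)=\frac1{1-20Lm\tau}\left(\frac{10L\tau}{1-10Lm\tau}+G\bigl((2\tau)^\ell\bigr)\right).
\end{equation}
\end{lem}

\begin{proof}
\emph{Boundary rules become signs.} For some $\ell$, every entry of $\mathbf M$ is an integer combination of products of exactly $\ell$ factors from $\{1,U_x,D_x,U_y,D_y\}$. Replace each product by a chain of $\ell$ transitions through new states, and put its coefficient on the first one. This gives integer matrices $A_v$ ($v\in\V$), of some size $m$. For a word $w=w_1\cdots w_n$ on $\V$, let $\mu(w)$ be the $(\varphi,\iota)$ entry of $A_{w_n}\cdots A_{w_1}$. Evaluating $F_\varphi$ at $x=y=1$, we get
\begin{equation}\label{eq:signed}
G(\tau^\ell)=\sum_{w\text{ confined}}\mu(w)\tau^{|w|}.
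\end{equation}
Here the sum is over the non-empty words whose partial sums stay in $\Z_+^2$, with any endpoint.

\emph{Signs are absorbed.} Let $J$ be the $m\times m$ matrix of ones, and let $L$ exceed the absolute values of all entries of the $A_v$. The matrices
\[
\begin{pmatrix}LJ+A_v&LJ-A_v\\ LJ-A_v&LJ+A_v\end{pmatrix}
\]
have positive entries, so they define an automaton with multiple edges on the states $(s,b)$, $b\in\{0,1\}$. They act as $2LJ$ on vectors $(u,u)$ and as $2A_v$ on vectors $(u,-u)$. In two disjoint copies of this automaton, the total number of paths from $(\iota,0)$ to $(\varphi,0)$ reading a word $w$ of length $n\geq1$ is therefore
\begin{equation}\label{eq:mult}
(2L)^nm^{n-1}+2^n\mu(w).
\end{equation}

\emph{The words that are not confined are added.} We build a multigraph with edges labelled by $\V$, and count the paths from an entry to an exit whose labels form an excursion. To \emph{play} a letter $(i,j)\in\V$ is to follow an edge labelled $(i,j)$, and then $1-i-j$ edges labelled $0$. To \emph{skip} it is to follow two edges labelled $0$. Different letters use different edges. There are three branches.
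\begin{itemize}
\item The first plays a non-empty word $w$ with multiplicity \eqref{eq:mult}. It then follows any number of edges $(-1,0)$, and then any number of edges $(0,-1)$.
\item The second plays a word, skips the letter $(-1,0)$, and skips a further word; both words may be empty. It then follows any number of edges $(0,-1)$. The first letter read has multiplicity $2L$, and each later one has multiplicity $2Lm$.
\item The third is the second with the two coordinates exchanged.
\end{itemize}
Successive phases are separated by edges labelled $0$, and we use the same number of these in each branch.

In the first branch, we obtain an excursion exactly when $w$ is confined and the final edges bring its endpoint back to the origin. In the second, the abscissa is frozen from the first skipped letter on, so it must be $0$ at that moment. That letter is thus the first exit of the whole word from the quarter plane. Consequently the last two branches count each non-confined word of length $n$ exactly $(2L)^nm^{n-1}$ times.

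Playing $k$ letters of sum $(i,j)$ takes $2k-i-j$ edges, and the return to the origin takes $i+j$ edges. So in every branch a word of length $n$ uses $2n$ edges, plus a constant. There are $5^n$ words of length $n$. By \eqref{eq:signed}, the generating function in $n$ is the bracket in \eqref{eq:Y}.

Let all branches end at a vertex carrying $20Lm$ cycles of two edges labelled $0$, followed by the exit. This supplies the other factor of \eqref{eq:Y}. Finally, insert a vertex in the middle of each edge, give it the label of that edge, and label the old vertices by $0$.
\end{proof}

Apply this lemma to the walk of Lemma \ref{lem:machine}(a). The series $Z$ is rational if $\Omega_e$ is finite. By Lemma \ref{lem:gap}, it is differentially transcendental otherwise. It remains to realize $Z$ in our two settings.

\begin{proof}[Proof of Proposition \ref{prop:factors}]
To the vertex $k$ attach the \emph{block}
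\[
C_k=\sE^7\sW^7\;u_k\;(\sN\sS)^k(\sE\sW)^{\nu+1-k}\;\sW^3\sE^3\sS^3\sN^3,
\]
where $u_k\in\{\sE\sW,\sE\sE,\sW\sW,\sN\sN,\sS\sS\}$ has displacement $2v_k$. The blocks are distinct, and all have length $\Lambda=2\nu+30$. Let $\mathcal L$ be the set of words $\sE^3\sN^3C_{k_1}\cdots C_{k_n}\sS^3\sW^3$, where $k_1,\dots,k_n$ is a path from $1$ to $\nu$. The $j$th block ends at $(3,3)+2(v_{k_1}+\dots+v_{k_j})$, and it goes three units to the left of this point and three units below it. Hence a word of $\mathcal L$ is an excursion in the quarter plane if and only if its path is good.

Let $\mathcal F$ consist of the words of length $3\Lambda$ that are not factors of a word of $\mathcal L$. We claim that any word of length at least $3\Lambda$ avoiding $\mathcal F$ is a factor of a word of $\mathcal L$. In a word of $\mathcal L$, the factor $\sE^7$ occurs only at the beginning of a block. So if two words of $\mathcal L$ share a factor of length $3\Lambda-1$, this factor contains a complete block of both, and they can be spliced along it to give a word of $\mathcal L$. The claim follows by induction on the length.

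Now let $w$ be a factor of a word of $\mathcal L$, with $|w|\geq3\Lambda$, and suppose that $w$ is an excursion in the quarter plane. Within the whole word, $w$ starts and ends at some point $p$ and stays in $p+\Z_+^2$. We show that $w$ is the whole word.

If a block ends at $(i,j)$, each of its points has abscissa at least $i$ or ordinate at least $j$. An adjacent block ends within distance $2$ of $(i,j)$, so it visits both an abscissa less than $i$ and an ordinate less than $j$. If $w$ started in a block, it would contain the whole next block, and would leave $p+\Z_+^2$. So $w$ starts in the prefix $\sE^3\sN^3$. The first block touches both axes, which forces $w$ to start at the very beginning. The same argument applies to the end of $w$.

Therefore $Q^{\mathcal F}(z)-z^{12}Z(z^\Lambda)$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Work in $\Z^{\nu+1}\times\Z^2$, and let $\epsilon_0,\dots,\epsilon_\nu$ be the basis of the first factor. Take the steps $(\epsilon_0+\epsilon_1,0)$ and $(-\epsilon_\nu,0)$, and a step $(\epsilon_{k'}-\epsilon_k,v_{k'})$ for each edge $k\to k'$. A walk from the origin to $(\epsilon_0,0)$ must begin with the first of these steps and never use it again. It then follows a good path, and ends with $(-\epsilon_\nu,0)$. Thus $Q_{(1,0,\dots,0)}(z)=zZ(z)$.
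\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
The only dominant singularity of \eqref{eq:Y} is the simple pole at $1/\rho$, where $\rho=20Lm$. Hence $[\tau^n]Y\sim\kappa\rho^n$, with
\[
\kappa=\frac1m+\sum_{k=1}^{|\Omega_e|}(10Lm)^{-\ell T_k}.
\]
If the sum is infinite, then $T_{k+1}/T_k\to\infty$, so $\kappa$ is a Liouville number.
\end{proof}

\section{Walks with arbitrary steps confined to the orthant $\Z_+^4$}\label{sec:general}

From now on the dimension is four. Walks have no weights, no states and no forbidden factors.

\begin{thm}\label{thm:nature}
There are a finite set $\Sc\subset\Z^4$ and a computable sequence of points $a_e$ such that, for walks starting at the origin, $Q_{a_e}(z)$ is holonomic if $\Omega_e$ is finite, and differentially transcendental otherwise. In particular, holonomy and differential algebraicity of $Q_a(z)$ are $\Sigma_2^0$-complete properties of $a$.
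\end{thm}

\begin{thm}\label{thm:asymp}
There are a finite set $\Sc\subset\Z^4$ and computable sequences of points $a_e,a'_e$ with the following property, for walks starting at the origin. If $\Omega_e=\emptyset$, then $q(a_e,n)=q(a'_e,n)$ for all $n$. If $\Omega_e\neq\emptyset$, then $q(a_e,n)-q(a'_e,n)$ is not $o(q(a_e,n))$. In particular, equality and asymptotic equivalence are undecidable.
\end{thm}

\begin{thm}\label{thm:total}
Let the input be a finite set $\Sc\subset\Z^4$ and a starting point $\omega\in\Z_+^4$.
\begin{enumerate}
\item[(a)] Holonomy of the complete generating function $Q(x_1,\dots,x_4,z)$ is undecidable.
\item[(b)] Holonomy and differential algebraicity of the excursion series $Q_\omega(z)$ are $\Sigma_2^0$-complete.
\item[(c)] Holonomy and differential algebraicity of $Q(1,1,1,1,z)$ are $\Sigma_2^0$-complete.
\end{enumerate}
This remains true if $\Sc$ is required to lie in no closed linear half-space.
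\end{thm}

\begin{coro}\label{coro:zfc}
If the axioms {\rm ZFC} of set theory are consistent, then for the step set of Theorem \ref{thm:nature} there is a point $a$ such that $Q_a(z)$ is holonomic, but {\rm ZFC} does not prove it.
\end{coro}

In Section \ref{sec:scalar} we turn the system \eqref{eq:basic} into one scalar equation. In Section \ref{sec:packets} we describe a family of equations that walks in $\Z_+^4$ can realize. Section \ref{sec:comput} combines the two, and Section \ref{sec:proofs} contains the proofs of the results above.

\subsection{Reduction to a scalar equation}\label{sec:scalar}

Consider a controlled walk with $N$ states. Let $\alpha,\beta$ be two bijections from the set of states to $\{0,\dots,N-1\}$, both sending $\iota$ to $0$ and $\varphi$ to $1$. We interleave the series $F_s$ by setting
\begin{equation}\label{eq:f}
f(x,y,\tau)=\sum_sx^{\alpha(s)}y^{\beta(s)}F_s(x^N,y^N,\tau).
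\end{equation}
Far from the axes, operators in $\A$ are translation invariant, so they cannot read the state from the position. The next result shows that they do not need to, because all the $F_s$ share the same kernel.

\begin{prop}\label{prop:scalar}
One can compute $A\in\tau\A[\tau]$ such that $f=1+Af$.
\end{prop}

\begin{proof}
Let $K=\det(I-\tau M_0)$, and let $H$ be the adjugate matrix of $I-\tau M_0$. Both $K-1$ and $H-I$ are divisible by $\tau$. Multiplying \eqref{eq:basic} by $H$ and using $F_\iota=1$, we obtain
\[
F=e_\iota+(1-K)F+(H-I)e_\iota F_\iota(0,0)+\tau H\bigl(M_1F(x,0)+M_2F(0,y)+M_3F(0,0)\bigr).
\]
Substitute $(x^N,y^N)$ for $(x,y)$, multiply row $s$ by $x^{\alpha(s)}y^{\beta(s)}$, and add the rows. Since $K$ is a scalar, this gives
\begin{equation}\label{eq:scalar}
f=1+\bigl(1-K(x^N,y^N,\tau)\bigr)f+\sum_s\bigl(c_sF_s(x^N,0)+c'_sF_s(0,y^N)+c''_sF_s(0,0)\bigr),
\end{equation}
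with $c_s,c'_s,c''_s\in\tau\Z[x^{\pm1},y^{\pm1},\tau]$.

The terms of $f$ of degree $\beta(s)$ in $y$ add up to $x^{\alpha(s)}y^{\beta(s)}F_s(x^N,0)$. Likewise, those of degree $\alpha(s)$ in $x$ give $F_s(0,y^N)$, and the term satisfying both conditions gives $F_s(0,0)$. Each summand in \eqref{eq:scalar} is thus obtained from $f$ by a projection in $\A$, followed by multiplication by an element of $\tau\Z[x^{\pm1},y^{\pm1},\tau]$. Now delete all terms with a negative exponent from both sides. The left-hand side does not change, and the right-hand side takes the form $1+Af$.
\end{proof}

\subsection{Packets of steps}\label{sec:packets}

For $\gamma=(g,h,g',h')\in\Z_+^4$, put
\[
R_\gamma=(U_x^hD_x^g+D_x^gU_x^h)(U_y^{h'}D_y^{g'}+D_y^{g'}U_y^{h'}).
\]
In one variable, write $r_{g,h}=U^hD^g+D^gU^h$. As $D^gU^h$ is a power of $U$ or of $D$, we have $2U^hD^g=2r_{g,h}-r_{(g-h)_+,(h-g)_+}$. It follows that
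\begin{equation}\label{eq:span}
4\A\subset\sum_\gamma\Z R_\gamma.
\end{equation}

A \emph{packet} is a triple $\pi=(j,\varepsilon,\gamma)$, with $j\geq1$, $\varepsilon\in\{-1,0,1\}$ and $\gamma\in\Z_+^4$. Its \emph{size} is $\ell_\pi=5j-1\geq4$. Fix a finite non-empty list of packets. Repetitions are allowed, and repeated packets are treated as different.

\begin{lem}\label{lem:heights}
One can compute an integer $M\geq2$ and pairwise distinct integers $c_{\pi,k}\geq2$, for $1\leq k\leq\ell_\pi$, such that
\begin{enumerate}
\item[(i)] $\sum_kc_{\pi,k}=M+\varepsilon_\pi$ for each $\pi$;
\item[(ii)] any multiset of these integers with sum in $\{M-1,M,M+1\}$ is $\{c_{\pi,1},\dots,c_{\pi,\ell_\pi}\}$ for some $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose real numbers $\xi_{\pi,k}>0$ with $\sum_k\xi_{\pi,k}=1$ for each $\pi$, in such a way that $1$ and all the $\xi_{\pi,k}$ with $k<\ell_\pi$ are linearly independent over $\mathbb Q$. The $\xi_{\pi,k}$ are then pairwise distinct. Suppose that $\sum n_{\pi,k}\xi_{\pi,k}=1$ with $n_{\pi,k}\in\Z_+$. By independence, $n_{\pi,k}$ is a number $n_\pi$ not depending on $k$, and $\sum_\pi n_\pi=1$. So the multiset is that of a single packet. Only finitely many multisets have sum at most $2$. Hence there is $\eta>0$ such that all other multisets have their sum outside $[1-\eta,1+\eta]$.

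Put $c_{\pi,k}=\lfloor M\xi_{\pi,k}\rfloor$ for $k<\ell_\pi$, and define $c_{\pi,\ell_\pi}$ by (i). Then $c_{\pi,k}=M\xi_{\pi,k}(1+O(1/M))$. A multiset as in (ii) therefore corresponds to a sum of $\xi$'s equal to $1+O(1/M)$, uniformly. So all the requirements hold for large $M$. They can be checked in finite time, so a solution can be found by search.
\end{proof}

For a packet $\pi$ with $\gamma=(g,h,g',h')$, let $u_{\pi,1},\dots,u_{\pi,\ell_\pi}$ be the vectors
\[
(-g,0),\quad(h,0),\quad(0,-g'),\quad(0,h'),\quad(0,0),\ \dots,\ (0,0).
\]
Let $\Sc_0\subset\Z^4$ consist of the \emph{packet steps} $(u_{\pi,k},c_{\pi,k},-c_{\pi,k})$, which are all distinct, and of the \emph{closing step} $(0,0,-M,M)$. Consider walks with steps in $\Sc_0$ starting at
\[
\omega=(0,0,0,M+1).
\]
The last two coordinates always add up to $M+1$. Their non-negativity means that the third coordinate, which we call the \emph{height}, stays in $[0,M+1]$. For $b\in\{0,1\}$, let $f_b(x,y,z)$ count the walks ending at height $b$, by their first two coordinates and their length.

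\begin{prop}\label{prop:system}
We have
\begin{equation}\label{eq:system}
f_0=1+V_0f_0+V_{-1}f_1,\qquad f_1=V_1f_0+V_0f_1,
\end{equation}
where $V_\varepsilon$ is the sum of $\frac14(5j-1)!\,z^{5j}R_\gamma$ over the packets $(j,\varepsilon,\gamma)$ of the list with the given $\varepsilon$.
\end{prop}

\begin{proof}
A packet step raises the height by at least $2$. So a non-empty walk ends at height $0$ or $1$ exactly when its last step is the closing step. Cut such a walk after each closing step. A piece starts at some height $b\in\{0,1\}$, and must reach height $M$ or $M+1$ before it closes. By Lemma \ref{lem:heights}, it consists of the steps of one packet, in some order, followed by the closing step. It ends at height $b+\varepsilon\in\{0,1\}$.

Conversely, if $b+\varepsilon\in\{0,1\}$, all $(5j-1)!$ orders of the packet respect the constraint on the height. Their effect on the first two coordinates, including confinement, depends only on the relative order of steps $1,2$ and on that of steps $3,4$. The four possibilities occur equally often, and give the four terms of $R_\gamma$.
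\end{proof}

\subsection{Computation of the generating functions}\label{sec:comput}

Let $A=\sum_{j=1}^J\tau^jA_j$ be any element of $\tau\A[\tau]$, and let $\theta\in\{0,1\}$. Using \eqref{eq:span}, write $4\Pi$ and each $4A_j$ as an integer combination of the $R_\gamma$. Choose $R\geq1$ such that all the indices used lie in $\{0,\dots,R\}^4$. Put
\[
B_x=\sum_{0\leq g,h\leq R}(U_x^hD_x^g+D_x^gU_x^h),\qquad p(\tau)=2L(\tau+\dots+\tau^J),\qquad P=p(\tau)B_xB_y,
\]
where $B_y$ is the analogue of $B_x$ and $L$ is a large integer. Note that $B_xB_y$ is the sum of all $R_\gamma$ with $\gamma\in\{0,\dots,R\}^4$. From now on,
\[
\tau=\lambda z^5,\qquad\lambda=2\,(5J-1)!.
\]
We choose the list of packets so that
\begin{equation}\label{eq:V}
V_0=\frac{P+A}2,\qquad V_{-1}=\frac{P-A}2,\qquad V_1=\frac{P-A}2-\theta\tau\Pi.
\end{equation}
This is possible for the following reason. The coefficient of $z^{5j}$ in the desired $V_\varepsilon$ has the form $\frac18\lambda^j\sum_\gamma n_{j,\varepsilon,\gamma}R_\gamma$, where $\gamma$ runs over $\{0,\dots,R\}^4$ and $n_{j,\varepsilon,\gamma}-8L$ is an integer independent of $L$. Take $L$ so large that all the $n_{j,\varepsilon,\gamma}$ are positive. Then list the packet $(j,\varepsilon,\gamma)$ exactly $n_{j,\varepsilon,\gamma}\lambda^j/(2\,(5j-1)!)$ times, which is a positive integer. We denote the resulting step set by $\Sc_0(A,\theta)$. It is computable from $A$ and $\theta$.

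\begin{prop}\label{prop:universal}
Let $f$ be the unique solution in $\Z[x,y][[\tau]]$ of $f=1+Af$.
\begin{enumerate}
\item[(a)] For $\Sc_0(A,0)$, we have $f_0-f_1=f$, and $f_0+f_1$ is holonomic in $x,y,z$.
\item[(b)] For $\Sc_0(A,1)$, we have $f_0-f_1=\bigl(1+\tau f_0(0,0,z)\bigr)f$.
\end{enumerate}
\end{prop}

Together with Proposition \ref{prop:scalar}, part (a) is a universality statement: \emph{every controlled walk is reproduced by an ordinary walk in $\Z_+^4$, up to a holonomic term and a monomial change of variables}.

We use the standard closure properties of holonomic series \cite{Lip}. They are stable under sums, products, diagonals, extraction of a coefficient in one variable, and well-defined polynomial substitutions. In particular, the operators of $\A$ preserve holonomy.

\begin{proof}
Subtracting the two equations \eqref{eq:system} gives
\[
f_0-f_1=1+\theta\tau f_0(0,0,z)+A(f_0-f_1).
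\]
The operator $1-A$ is invertible and commutes with multiplication by series in $z$. This proves both formulas for $f_0-f_1$.

For $\theta=0$, adding the equations gives $f_0+f_1=1+P(f_0+f_1)$. Hence
\begin{equation}\label{eq:sum}
f_0+f_1=\sum_{n\geq0}p(\tau)^n\,b_n(x)\,b_n(y),\qquad b_n(x)=B_x^n1.
\end{equation}
The series $b(x,u)=\sum_nb_n(x)u^n$ satisfies $b=1+u\sum_{g=0}^Rk_g(x)D_x^gb$ for some polynomials $k_g$. By \cite[Theorem 3]{BJ}, the solution of any equation $b=1+u\Psi(b,D_xb,\dots,D_x^Rb,x,u)$ with $\Psi$ a polynomial is algebraic. So $b(x,u)b(y,u')$ is holonomic. The series \eqref{eq:sum} is its diagonal in $(u,u')$, evaluated at $p(\lambda z^5)$, and is therefore holonomic.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:nature}]
Apply Proposition \ref{prop:scalar} to the walk of Lemma \ref{lem:machine}(c), and put $\Sc=\Sc_0(A,0)\cup\{\omega\}$. The step $\omega$ is the only one available at the origin. It increases the sum of the last two coordinates by $M+1$, and all other steps preserve this sum. So a walk from the origin to a point where this sum is $M+1$ consists of the step $\omega$, followed by a walk with steps in $\Sc_0(A,0)$.

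Let $i_e=N2^e+1$ and $a_e=(i_e,1,0,M+1)$. By \eqref{eq:f}, we have $[x^{i_e}y]f=G_e$. Proposition \ref{prop:universal}(a) then yields
\[
Q_{a_e}(z)=z\,[x^{i_e}y]f_0=\frac z2\,[x^{i_e}y](f_0+f_1)+\frac z2\,G_e(\lambda z^5).
\]
The first term is holonomic. The second is a polynomial if $\Omega_e$ is finite, and is differentially transcendental otherwise, by Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
With the same $A$, take $\Sc=\Sc_0(A,1)\cup\{\omega\}$, where $M$ and $\omega$ now refer to this step set. Put $a_e=(i_e,1,0,M+1)$ and $a'_e=(i_e,1,1,M)$. Write $f_0(0,0,z)=\sum_nr_nz^{5n}$. By Proposition \ref{prop:universal}(b),
\[
Q_{a_e}(z)-Q_{a'_e}(z)=z\,G_e(\lambda z^5)\Bigl(1+\lambda z^5\sum_nr_nz^{5n}\Bigr).
\]
This vanishes if $\Omega_e=\emptyset$. Otherwise $G_e$ contains a term $\tau^T$, and so
\[
q(a_e,5n+1)-q(a'_e,5n+1)\geq r_{n-T-1}\qquad(n>T).
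\]

The list contains every packet $(1,0,\gamma)$ with $\gamma\in\{0,1\}^4$. The one with $\gamma=0$ shows that $r_n\geq1$. Those with $\gamma=(1,0,0,0)$ and $\gamma=(0,0,1,0)$ give a walk from $a_e$ to $\omega$ of length $5(i_e+1)$. Hence $q(a_e,5n+1)\leq r_{n+i_e+1}$.

Put $k=i_e+T+2$. Since $1\leq r_n\leq|\Sc|^{5n}$, we have $r_{n+k}\leq2|\Sc|^{5k}r_n$ for infinitely many $n$. So for infinitely many $n$ the difference $q(a_e,5n+1)-q(a'_e,5n+1)$ is positive and at least $q(a_e,5n+1)/(2|\Sc|^{5k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
In each case we use a step set $\Sc_0(\cdot,0)$ and its starting point $\omega$. After its last closing step, a walk makes a bounded number of packet steps. Therefore
\begin{equation}\label{eq:Theta}
Q(x,y,x_3,x_4,z)=\Theta_0f_0+\Theta_1f_1,\qquad\Theta_b\in\A[x_3,x_4,z],
\end{equation}
where $\Theta_b$ accounts for the sequences of packet steps of total height at most $M+1-b$.

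\smallskip
(a) Use the walk of Lemma \ref{lem:machine}(b) and the operator $A$ of Proposition \ref{prop:scalar}. If $\Omega_e\neq\emptyset$, then $f$ is a polynomial. So $f_0$ and $f_1$ are holonomic, and so is \eqref{eq:Theta}. If $\Omega_e=\emptyset$, then $[xy]f=G$ is lacunary. The coefficient $[xy]f_0$ of \eqref{eq:Theta} is then not holonomic, and hence neither is \eqref{eq:Theta}.

\smallskip
(b) Use the walk of Lemma \ref{lem:machine}(a), and replace $A$ by $A'=A+\tau\Pi D_xD_y$. The solution of $f'=1+A'f'$ satisfies $f'=(1+\tau[xy]f')f$. Since $[xy]f=G$, this gives $f'=f/(1-\tau G)$. Also $f(0,0,\tau)=1$. For the step set $\Sc_0(A',0)$, the series $2Q_\omega(z)$ is thus the sum of a holonomic series and of $1/(1-\tau G(\tau))$. The latter is rational if $\Omega_e$ is finite, and differentially transcendental otherwise.

\smallskip
(c) Start again from the walk of Lemma \ref{lem:machine}(a), and call $1,\dots,m$ its states other than $\iota,\varphi$. Add mirror states $\bar1,\dots,\bar m$, whose transitions are the original ones with the two coordinates exchanged. Give the transitions from $\iota$ to the mirror states the opposite weights, and omit those from the mirror states to $\varphi$. The output is unchanged, and $F_{\bar s}(x,y)=-F_s(y,x)$. In \eqref{eq:f}, choose $(\alpha,\beta)(s)=(2s,2s+1)$ and $(\alpha,\beta)(\bar s)=(2s+1,2s)$. Then
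\[
f=1+xy\,G(\tau)+(\text{a series antisymmetric in }x,y).
\]

Let $\sigma$ denote evaluation at $x=y=1$, and set $x_3=x_4=1$. The difference $\Theta_0-\Theta_1$ accounts for the sequences of total height exactly $M+1$. By Lemma \ref{lem:heights}, these are the orderings of the packets with $\varepsilon=1$. So $\Theta_0-\Theta_1=V_1/z$, and \eqref{eq:Theta} becomes
\[
Q(1,1,1,1,z)=\sigma\Bigl(\bigl(\Theta_1+\tfrac1{2z}V_1\bigr)(f_0+f_1)\Bigr)+\frac1{2z}\,\sigma(V_1f).
\]
The first term is holonomic. The operator $P$ commutes with the exchange of $x$ and $y$, so both $\sigma$ and $\sigma P$ vanish on antisymmetric series. Put $\mu_i=\sigma(B_xx^i)$. From $2V_1f=Pf-f+1$ we get
\[
2\sigma(V_1f)=\mu_0^2\,p(\tau)+\bigl(\mu_1^2\,p(\tau)-1\bigr)G(\tau).
\]
The factor in front of $G$ is a non-zero polynomial. Hence $Q(1,1,1,1,z)$ is holonomic if $\Omega_e$ is finite, and differentially transcendental otherwise.

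\smallskip
For the last assertion, put $H=M+2$ and add the steps $(0,0,-H,2H)$, $(0,0,2H,-H)$ and $(0,0,-H,-H)$. No walk starting at $\omega$ can use them. They positively span $\{0\}^2\times\mathbb R^2$, and the first two coordinates of the packet steps positively span $\mathbb R^2$. So the enlarged set positively spans $\mathbb R^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:zfc}]
Let $\Omega_e$ be the set of integers $n$ such that ZFC has a proof of a contradiction of length at most $n$. This set is finite if and only if ZFC is consistent. The proof of Theorem \ref{thm:nature} takes place in ZFC, so ZFC proves that the holonomy of $Q_{a_e}$ is equivalent to its own consistency. We conclude by G\"odel's second incompleteness theorem.
\end{proof}

\begin{rem}[Conclusion]
The table collects our results on problem \ref{q3}. In each row, no algorithm separates the two cases in the last column; ``DT'' stands for differentially transcendental.
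\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Walks & Input & Series & Cases\\
\hline\hline
simple walk in $\Z_+^2$ & forbidden factors & $Q^{\mathcal F}(z)$ & rational / DT\\
small steps in $\Z_+^d$ & $d$, $\Sc$ & $Q_{(1,0,\dots,0)}(z)$ & rational / DT\\
one fixed model in $\Z_+^4$ & endpoint $a$ & $Q_a(z)$ & holonomic / DT\\
$\Z_+^4$ & $\Sc$, $\omega$ & $Q_\omega(z)$, $Q(1,1,1,1,z)$ & holonomic / DT\\
$\Z_+^4$ & $\Sc$, $\omega$ & $Q(x_1,\dots,x_4,z)$ & holonomic / not\\
\hline
\end{tabular}
\end{center}
The walks of Section \ref{sec:packets} are in effect three-dimensional, since they live in $\Z_+^2\times\{0,\dots,M+1\}$. This confinement is imposed by the starting point or by the endpoint, and our proofs depend on it. They therefore leave open whether Theorem \ref{thm:total} holds when $\omega$ is required to be the origin. They also leave open whether holonomy is decidable for arbitrary finite step sets in $\Z_+^2$ and in $\Z_+^3$.
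\end{rem}

\begin{thebibliography}{99}\small
\bibitem{AB} M. Albert and M. Bousquet-M\'elou. Permutations sortable by two stacks in parallel and quarter plane walks. \emph{European J. Combin.} 43 (2015).
\bibitem{ABBG} A. Asinowski, A. Bacher, C. Banderier and B. Gittenberger. Analytic combinatorics of lattice paths with forbidden patterns, the vectorial kernel method, and generating functions for pushdown automata. \emph{Algorithmica} 82 (2020).
\bibitem{BF} C. Banderier and P. Flajolet. Basic analytic combinatorics of directed lattice paths. \emph{Theoret. Comput. Sci.} 281 (2002).
\bibitem{BBR} O. Bernardi, M. Bousquet-M\'elou and K. Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory} 1 (2021).
\bibitem{BBKM} A. Bostan, M. Bousquet-M\'elou, M. Kauers and S. Melczer. On 3-dimensional lattice walks confined to the positive octant. \emph{Ann. Comb.} 20 (2016).
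\bibitem{BBM} A. Bostan, M. Bousquet-M\'elou and S. Melczer. Counting walks with large steps in an orthant. \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{BK} A. Bostan and M. Kauers. The complete generating function for Gessel walks is algebraic. \emph{Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy. Non-D-finite excursions in the quarter plane. \emph{J. Combin. Theory Ser. A} 121 (2014).
\bibitem{BJ} M. Bousquet-M\'elou and A. Jehanne. Polynomial equations with one catalytic variable, algebraic series and map enumeration. \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{BMM} M. Bousquet-M\'elou and M. Mishna. Walks with small steps in the quarter plane. \emph{Contemp. Math.} 520 (2010).
\bibitem{BHK} M. Buchacher, S. Hofmanninger and M. Kauers. Walks with small steps in the 4D-orthant. \emph{Ann. Comb.} 25 (2021).
\bibitem{BuK} M. Buchacher and M. Kauers. Inhomogeneous restricted lattice walks. arXiv:1811.06725.
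\bibitem{DW} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015).
\bibitem{DER} T. Dreyfus, A. Elvey Price and K. Raschel. Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness. arXiv:2409.12806.
\bibitem{DHRS} T. Dreyfus, C. Hardouin, J. Roques and M. F. Singer. On the nature of the generating series of walks in the quarter plane. \emph{Invent. Math.} 213 (2018).
\bibitem{EHR} A. Elvey Price, E. Humbert and K. Raschel. On the finiteness of the group associated with weighted walks in multidimensional orthants. arXiv:2512.24027.
\bibitem{FR} G. Fayolle and K. Raschel. Some exact asymptotics in the counting of walks in the quarter plane. \emph{DMTCS Proc.} (2012), arXiv:1201.4152.
\bibitem{Gam} D. Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} 27 (2002).
\bibitem{GP} S. Garrabrant and I. Pak. Pattern avoidance is not P-recursive. Preprint, 2015.
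\bibitem{HP} J. Hopcroft and J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. \emph{Theoret. Comput. Sci.} 8 (1979).
\bibitem{Jan} P. Jan\v car. Nonprimitive recursive complexity and undecidability for Petri net equivalences. \emph{Theoret. Comput. Sci.} 256 (2001).
\bibitem{KR} I. Kurkova and K. Raschel. On the functions counting walks with small steps in the quarter plane. \emph{Publ. Math. IH\'ES} 116 (2012).
\bibitem{Lip} L. Lipshitz. D-finite power series. \emph{J. Algebra} 122 (1989).
\bibitem{LR} L. Lipshitz and L. A. Rubel. A gap theorem for power series solutions of algebraic differential equations. \emph{Amer. J. Math.} 108 (1986).
\bibitem{Mayr} E. W. Mayr. An algorithm for the general Petri net reachability problem. \emph{SIAM J. Comput.} 13 (1984).
\bibitem{MeM} S. Melczer and M. Mishna. Singularity analysis via the iterated kernel method. \emph{Combin. Probab. Comput.} 23 (2014).
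\bibitem{Min} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{MR} M. Mishna and A. Rechnitzer. Two non-holonomic lattice walks in the quarter plane. \emph{Theoret. Comput. Sci.} 410 (2009).
\bibitem{PS} I. Pak and D. Soukup. Algebraic and arithmetic properties of the cogrowth sequence of nilpotent groups. Preprint, 2022.
\bibitem{Soa} R. I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.
\bibitem{Tur} P. Turakainen. Generalized automata and stochastic languages. \emph{Proc. Amer. Math. Soc.} 21 (1969).
\end{thebibliography}

\end{document}
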